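\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eps}{\epsilon}

\title[The cubic Dirac equation without spectral conditions]{Global solutions of the cubic Dirac equation with a large potential and no spectral condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Small solutions of the cubic Dirac equation
\[
i\partial_tu+\D u+m\beta u+V(t,x)u=N(u)
\]
on $\R\times\R^3$ are shown to be global for every mass $m\ge0$, every charge conserving cubic nonlinearity, and every smooth hermitian potential with symbol type decay faster than $|x|^{-2}$. The potential may be large and time dependent. Nothing is assumed about eigenvalues, resonances or Fermi golden rules. The data are small in $H^s$, $s>1$, if $m>0$, and in $H^1$ with two angular derivatives if $m=0$. Each solution is the sum of a scattering wave and a regular term which decays in $x$ uniformly in time, and it is asymptotically free in the region $|x|\ge t^{3/4}$.

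For the Soler nonlinearity the same holds for \emph{large} data close to the Lochak--Majorana condition, if $V$ is compatible with charge conjugation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{eq:NLD}
i\partial_tu+\D u+m\beta u+V(t,x)u=N(u),\qquad u(0,x)=u_0(x),
\end{equation}
for a spinor field $u:\R\times\R^3\to\C^4$ with mass $m\ge0$. In terms of the Pauli matrices $\sigma_j$,
\[
\D=i^{-1}\alpha\cdot\partial,\qquad
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}.
\]
We write $H_0=\D+m\beta$, $H=H_0+V$ and $U(t)=e^{itH_0}$. The nonlinear term is any homogeneous cubic polynomial in $(u,\overline u)$ such that
\begin{equation}\label{eq:N}
\Im\bra{N(z),z}=0\qquad\text{for all }z\in\C^4 .
\end{equation}
The charge $\|u(t)\|_{L^2}^2$ is then conserved. Examples are the Soler nonlinearity $\bra{\beta u,u}\beta u$, the Thirring nonlinearity, and $|u|^2u$.

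Are small solutions of \eqref{eq:NLD} global? For the cubic Schr\"odinger equation with a potential $V(x)$, mass and energy give an immediate answer, whatever the spectrum of the linear part. The Dirac energy is unbounded from below, and the charge lies one derivative below the scaling regularity. For this reason, global existence for \eqref{eq:NLD} has been obtained by proving dispersion, which requires spectral hypotheses. Eigenvalues and resonances are either excluded, or assumed to satisfy generic conditions which force the bound states to relax. Our aim is to show that \emph{no such hypothesis is needed}. We only use the following assumption.

\medskip
\textbf{Condition (H).} The matrix $V=V^*$ is smooth on $\R\times\R^3$, and for some $\rho>2$
\[
|\partial_t^j\partial_x^{\mu}V(t,x)|\le C_{j,\mu}\bra{x}^{-\rho-|\mu|}\qquad\text{for all }j,\mu .
\]

Let $\Omega=x\wedge\partial$, and let $Z^I$ denote a product of $|I|$ vector fields chosen among $\partial_j,\Omega_j$. The basic linear fact is that a bound on the charge implies local bounds on all derivatives, uniformly in time.

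\begin{theorem}[Linear estimate]\label{th:lin}
Assume Condition (H) and let $k\ge3$. There is a constant $C$ such that, for every $T>0$, the solution of $(i\partial_t+H)w=G$, $w(0)=0$ satisfies
\[
\sup_{0\le t\le T}\sum_{|I|\le k}\|\bra{x}^{-1}Z^Iw\|_{L^2}
\le C\sup_{0\le t\le T}\Bigl(\|w\|_{L^2}+\sum_{|I|\le k}\|\bra{x}^{2}Z^IG\|_{L^2}\Bigr).
\]
\end{theorem}

A sharper form is given in Proposition \ref{pr:apriori}. To state the nonlinear result we introduce two spaces $X,Y$. If $m>0$ we fix $1<s\le2$ and set
\[
X=H^s(\R^3),\qquad Y=L^\infty(\R^3).
\]
If $m=0$ we set, with $\Lambda_\omega=(1-\Delta_{\mathbb S^2})^{1/2}$,
\[
\|f\|_X=\|\Lambda_\omega^2f\|_{H^1},\qquad
\|f\|_Y=\sup_{r>0}\|\Lambda_\omega^2f(r\,\cdot)\|_{L^2(\mathbb S^2)} .
\]
In both cases $Y\subset L^\infty$.

\begin{theorem}[Global existence, small data]\label{th:small}
Let $m\ge0$ and $0<\delta<1$. Assume \eqref{eq:N} and Condition (H). There exists $\eps_0>0$ such that, if $\eps:=\|u_0\|_X\le\eps_0$, Problem \eqref{eq:NLD} has a unique global solution $u\in C(\R;X)\cap L^2_{loc}(\R;Y)$. For $t\ge0$ we can write $u=v+w$, and the following properties hold.

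(i) $\|v\|_{L^\infty_tX}+\|v\|_{L^2_tY}\lesssim\eps$, and $U(-t)v(t)$ converges in $X$ as $t\to\infty$.

(ii) $|Z^Iw(t,x)|\lesssim\eps\bra{x}^{-1+\delta}$ for all $t\ge0$ and $|I|\le1/\delta$.

(iii) $\|u(t)\|_X\lesssim\eps\bra{t}^{\delta}$.

(iv) There exists $u_+\in L^2$ such that
\[
\lim_{t\to\infty}\|u(t)-U(t)u_+\|_{L^2(|x|\ge t^{3/4})}=0 .
\]
The corresponding statements hold for $t\le0$.
\end{theorem}

The theorem covers zero modes of the massless operator, any number of bound states of any multiplicity, threshold resonances, and resonant periodic forcing. In particular, for $m>0$ and $s=2$ it gives $\|u\|_{L^\infty_{t,x}}\lesssim\|u_0\|_{H^2}$. Thus the zero solution is stable in this sense for every potential satisfying (H).

Our last result concerns large data. The charge conjugation is the antilinear involution
\[
\mathcal Cz=\gamma\overline z,\qquad
\gamma=\left(\begin{smallmatrix}0&0&0&1\\0&0&-1&0\\0&-1&0&0\\1&0&0&0\end{smallmatrix}\right).
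\]
We set $\mathcal C_\pm=\frac12(I\pm\mathcal C)$. A spinor satisfies the \emph{Lochak--Majorana condition} if $\mathcal C_-u=0$. Following \cite{DO}, we call $\mathcal V$ the space of hermitian matrices $A$ such that $\overline A\gamma=-\gamma A$; it contains $\beta$.

\begin{theorem}[Global existence, large data]\label{th:large}
Let $m\ge0$ and $N(u)=\bra{\beta u,u}\beta u$. Assume Condition (H) and $V(t,x)\in\mathcal V$ for all $t,x$. If $u_0\in X$ satisfies
\begin{equation}\label{eq:prodcond}
\|\mathcal C_+u_0\|_X\,\|\mathcal C_-u_0\|_X\le\eps_0^2/4,
\end{equation}
then all the conclusions of Theorem \ref{th:small} hold, with $\eps=\|u_0\|_X$ arbitrarily large.
\end{theorem}

The term $w$ cannot be omitted. Suppose that $V(x)\in\mathcal V$ and that $H\phi=\lambda\phi$ with $\phi\in X$. Then $\mathcal C_+(e^{it\lambda}\phi)$, and any real multiple of it, solves the Soler equation and does not disperse.

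For $V=0$, small data theory was developed by Machihara, Nakanishi and Ozawa \cite{MNO} in $H^s$, $s>1$, $m>0$, and by the same authors with Nakamura \cite{MNNO} in $H^1$ with angular regularity. For the Soler model, Bejenaru and Herr \cite{BH} and Bournaveas and Candy \cite{BC} reached $H^1$ itself. Cacciafesta and D'Ancona \cite{CD} allowed small potentials. The starting point of the present work is the paper of D'Ancona and Okamoto \cite{DO}. They prove global existence and scattering for $m=0$ and $V=A_0(x)\beta+V_0(x)$, where $A_0$ may be large, $V_0$ is small, and $0$ is not a resonance. Strichartz estimates for general large potentials, again under spectral hypotheses, are due to Erdo\u{g}an, Goldberg and Green \cite{EGG}.

Potentials with bound states were studied by Boussa\"{\i}d \cite{B1,B2} and by Cuccagna and Tarulli \cite{CT}. These authors work in smoother spaces and obtain a precise description of the dynamics near small standing waves. They assume regular thresholds and conditions on the eigenvalues, and in the resonant case a nonlinear Fermi golden rule. To our knowledge, global existence of all small solutions was not known without assumptions of this kind, nor for large time dependent potentials.

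Large solutions near the Lochak--Majorana condition go back to Bachelot \cite{Bac}; see also \cite{DO} and Candy and Herr \cite{CH}. A different family of large solutions, based on the nonrelativistic limit, was found recently by Candy, Herr and Nakanishi \cite{CHN}. We deduce Theorem \ref{th:large} from Theorem \ref{th:small} by means of a symmetry discovered by Galindo \cite{Gal} (see also \cite{BCo}).

Some limits of our results should be stated. We require more smoothness and decay of $V$ than \cite{DO}, and Coulomb tails are not covered. We do not reach $H^1$ without angular regularity. We do not prove that $w$ approaches a standing wave, and we do not know whether (iii) can be replaced by a uniform bound.

The proof does not analyse the bound states at all. High frequencies leave any ball in a bounded time, so the Dirac flow is dispersive up to a smooth, compactly supported error. We let $v$ evolve by the dispersive part and feed the error into $w$. Conservation of charge bounds $w$ in $L^2$, and the linear estimate upgrades this to a bound on many angular derivatives. The result is that $|w|^2$ is a small short range potential for all times, which closes both estimates.

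Several ingredients have classical precedents. Switching off the potential after a fixed time is Vainberg's device \cite{Vai}, and high frequency estimates modulo local errors appear in \cite{MST}. The smoothness of the nondispersive part of a solution was observed by Tao \cite{Tao} for Schr\"odinger equations, where bounded energy is assumed. The interpolation leading to (iii) is in the spirit of Bourgain \cite{Bou}. The proof of (iv) uses the method of Enss \cite{Enss}; see \cite{SW} for related statements.

Sections \ref{s:free} and \ref{s:str} contain the estimates for the free flow, and Section \ref{s:pert} those for the perturbed flow. Theorem \ref{th:small} is proved in Sections \ref{s:small} and \ref{s:asy}, and Theorem \ref{th:large} in Section \ref{s:large}.

\section{Weighted estimates for the free Dirac flow}\label{s:free}

We work with $t\ge0$; negative times are treated in the same way. Let
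\[
\G F(t)=-i\int_0^tU(t-t')F(t')\,dt',\qquad\text{so that}\qquad(i\partial_t+H_0)\G F=F .
\]
Time norms are taken on $[0,\infty)$. The solution operators below are causal, so their estimates hold on any $[0,T]$ with the same constants. We write $B_R=\{|x|\le R\}$ and $\|f\|_{L^{2,\sigma}}=\|\bra x^\sigma f\|_{L^2}$. We also fix a radial cutoff $\chi$, equal to $1$ on $B_{1/2}$ and supported in $B_1$.

Adding to $\Omega_j$ a suitable constant matrix gives an operator which commutes with $H_0$, namely the total angular momentum \cite[Section 4.6]{Tha}. This replacement changes the norms $\sum_{|I|\le j}\|Z^If\|$ into equivalent ones. Hence estimates for $U$ and $\G$ can be applied to $Z$ derivatives, and we do so without further comment.

The following exponents are fixed throughout:
\[
\nu=\min\{\tfrac1{10},\tfrac{\rho-2}3\},\qquad a=1-2\nu,\qquad b=1+\nu,\qquad\kappa=1+4\nu,
\]
\[
\tfrac1q=\tfrac12-\tfrac1p=\tfrac13(1+\tfrac\nu2),\qquad\tfrac1\ell-\tfrac12=\tfrac\kappa3 .
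\]
Then $\frac{20}7\le q<3$ and $bq>3$, so that $L^{2,b}\subset L^{p'}$ and $L^p\subset L^{2,-b}$. We set
\[
E=L^{2,-3/5}\ \text{ if }m=0,\qquad E=L^{2,-3/5}+L^p\ \text{ if }m>0 .
\]
In both cases $E\subset L^{2,-b}$.

Let $P_K$, $K=1,2,4,\dots$, be an inhomogeneous Littlewood--Paley partition. The \emph{slow} part of a wave is given by $P_{\rm s}=P_1$ if $m>0$, and $P_{\rm s}=0$ if $m=0$. The \emph{fast} part is given by $P_{\rm f}=I-P_{\rm s}$. On the two spectral subspaces of $H_0$, the flow is the multiplier $e^{\pm it\bra\xi_m}$, where $\bra\xi_m=(m^2+|\xi|^2)^{1/2}$. We use three standard facts.

First, for $m>0$ the Klein--Gordon dispersive estimate (see e.g.\ \cite{MNO}) gives
\begin{equation}\label{eq:disp}
\|P_KU(t)\|_{L^1\to L^\infty}\lesssim\min\{K^3,K^2|t|^{-1},K^{5/2}|t|^{-3/2}\}.
\end{equation}
By interpolation,
\begin{equation}\label{eq:disp2}
\|P_KU(t)\|_{L^{p'}\to L^p}\lesssim K^3\bra t^{-1-\nu/2},\qquad
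\|P_1U(t)\|_{L^\ell\to L^{\ell'}}\lesssim\bra t^{-\kappa}.
\end{equation}
The same bounds hold for $P_K^2$.

Second, the group velocity of the fast part is bounded from below, hence
\begin{equation}\label{eq:kato}
\|P_{\rm f}U(t)f\|_{L^2_tL^2(B_R)}\lesssim R^{1/2}\|f\|_{L^2}.
\end{equation}
To see this, split the frequencies into sectors where $|\partial_{\xi_j}\bra\xi_m|\gtrsim1$ for some $j$. In each sector, fix $x_j$ and apply Plancherel's theorem in $t$ and in the other two variables.

Third, there is $c>0$ such that
\begin{equation}\label{eq:escape}
\|\one{B_{ct}}P_{\rm f}U(t)\one{B_{ct}}\|_{L^2\to L^2}\lesssim\bra t^{-2}.
\end{equation}
For $m=0$ this is Huygens' principle. For $m>0$, $K\ge2$ and $|x|\le2ct$, the kernel of $P_KU(t)$ is $O(K^3(Kt)^{-n})$ for all $n$, by nonstationary phase.

\begin{lemma}\label{le:free}
The free flow satisfies
\begin{gather}
\|U(t)f\|_{L^{2,-b}}\lesssim\bra t^{-1-\nu/2}\|f\|_{L^{2,b}},\label{eq:dec}\\
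\|U(t)f\|_{L^2_tE}\lesssim\|f\|_{L^2},\qquad
\|\G F\|_{L^\infty_tL^2\cap L^2_tE}\lesssim\|F\|_{L^2_tL^{2,b}},\label{eq:smoo}\\
\|\G F\|_{L^\infty_tL^{2,-a}}\lesssim\|F\|_{L^\infty_t(L^{2,b}\cap L^\ell)}.\label{eq:unif}
\end{gather}
\end{lemma}

\begin{proof}
For the fast part, \eqref{eq:dec} follows from \eqref{eq:escape}, since outside $B_{ct}$ one of the weights gives a factor $\bra t^{-b}$. For the slow part it follows from \eqref{eq:disp2}.

The first estimate in \eqref{eq:smoo} follows from \eqref{eq:kato} for the fast part. For the slow part it follows from \eqref{eq:disp2} by a $TT^*$ argument. Its dual gives the $L^\infty_tL^2$ bound for $\G F$. Moreover, \eqref{eq:disp2} and Young's inequality bound $P_{\rm s}\G F$ in $L^2_tL^p$.

We now estimate $P_{\rm f}\G F$. For dyadic $R\ge1$ let $A_R=B_R\setminus B_{R/2}$, with $A_1=B_1$. Let $F_{R'}=\one{A_{R'}}F$ and $\tau=RR'/c$. We use the dual of \eqref{eq:kato} when $t-t'\le\tau$, and \eqref{eq:escape} when $t-t'>\tau$. This gives
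\[
\|P_{\rm f}\G F_{R'}(t)\|_{L^2(A_R)}\lesssim
R'^{1/2}\|F_{R'}\|_{L^2([t-\tau,t];L^2)}+\int_0^t\bra{t-t'}^{-2}\|F_{R'}(t')\|_{L^2}dt'.
\]
For $r=2$ or $r=\infty$, the $L^r_t$ norm of the right hand side is $\lesssim R^{1/2}R'^{1-b}\|F\|_{L^r_tL^{2,b}}$. Summing over $R'$ and $R$ we get
\[
\|P_{\rm f}\G F\|_{L^r_tL^{2,-3/5}}\lesssim\|F\|_{L^r_tL^{2,b}},\qquad r=2,\infty .
\]
This completes \eqref{eq:smoo}. Since $a>3/5$, it also proves \eqref{eq:unif} for the fast part.

It remains to prove \eqref{eq:unif} for the slow part. Let $\|F\|_{L^\infty_tL^\ell}=1$, and split the integral at $t-t'=\tau$, for some $\tau\ge1$. By \eqref{eq:disp2}, the squared $L^2$ norm of the part $t-t'\le\tau$ is
\[
\lesssim\iint_{[t-\tau,t]^2}\bra{t'-t''}^{-\kappa}dt'dt''\lesssim\tau .
\]
The other part is $O(\tau^{1-\kappa})$ in $L^{\ell'}$, hence $O(R^\kappa\tau^{1-\kappa})$ in $L^2(B_R)$. The choice $\tau=R^{2\kappa/(2\kappa-1)}$ gives
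\[
\|P_{\rm s}\G F(t)\|_{L^2(B_R)}\lesssim R^{\kappa/(2\kappa-1)} .
\]
Since $\nu<\frac18$, we have $\frac{\kappa}{2\kappa-1}=\frac{1+4\nu}{1+8\nu}<a$, and we can sum over dyadic $R$.
\end{proof}

\section{Endpoint Strichartz estimates}\label{s:str}

Let $\E$ be the space $E$ or one of the spaces $L^{2,\sigma}$. We define
\[
\|f\|_{X(\E)}=\Bigl(\sum_KK^{2s}\|P_Kf\|_\E^2\Bigr)^{1/2}\ \text{ if }m>0,\qquad
\|f\|_{X(\E)}=\sum_{|I|\le2,\,|\mu|\le1}\|\Omega^I\partial^\mu f\|_\E\ \text{ if }m=0 .
\]
Thus $X(L^2)=X$, with equivalent norms.

\begin{lemma}\label{le:prod}
(i) $Y$ is an algebra, and $\|fg\|_{X(\E)}\lesssim\|f\|_Y\|g\|_{X(\E)}+\|g\|_Y\|f\|_{X(\E)}$.

(ii) Suppose that multiplication by $Z^Ig$ maps $\E_1\to\E_2$ with norm at most $1$, for all $|I|\le3$. Then $\|gf\|_{X(\E_2)}\lesssim\|f\|_{X(\E_1)}$.
\end{lemma}

\begin{proof}
If $m=0$, (i) holds because $H^2(\mathbb S^2)$ is an algebra and the weights are radial, while (ii) is the Leibniz rule.

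If $m>0$, $\E$ is a lattice on which translation by $h$ has norm $O(\bra h^C)$. Hence the Littlewood--Paley operators are uniformly bounded on $\E$, and (i) is the usual paraproduct estimate. Moreover, $X(\E)$ is the real interpolation space, with parameters $(s/3,2)$, between $\E$ and the space of functions with three derivatives in $\E$. Thus (ii) follows from the Leibniz rule.
\end{proof}

The spaces for the dispersive part of the solution and for its source are
\[
S=L^\infty_tX\cap L^2_tY\cap L^2_tX(E),\qquad S^*=L^1_tX+L^2_tX(L^{2,b}).
\]

\begin{proposition}\label{pr:str}
We have $\|U(t)f\|_S\lesssim\|f\|_X$ and $\|\G F\|_S\lesssim\|F\|_{S^*}$. For $F\in S^*$, the function $U(-t)\G F(t)$ converges in $X$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Sources in $L^1_tX$ are reduced to the homogeneous estimate by Minkowski's inequality. The bounds in $L^\infty_tX$ and $L^2_tX(E)$ follow by applying \eqref{eq:smoo} to $P_Kf,P_KF$ or to the $Z$ derivatives of $f,F$. The convergence follows from the $L^\infty_tX$ bound applied to $\one{t\ge T}F$. Only the $L^2_tY$ norm is left.

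For $m=0$ we use the estimates
\[
\|U(t)f\|_{L^2_tL^\infty_{|x|}L^2_\omega}\lesssim\|f\|_{\dot H^1},\qquad
\|\G F\|_{L^2_tL^\infty_{|x|}L^2_\omega}\lesssim\|\bra x^{b}|D|F\|_{L^2_tL^2},
\]
proved in \cite{MNNO} and \cite[Corollary 2.4]{CD}; see also \cite[Section 3]{DO}. Since $\bra x^{2b}$ is a Muckenhoupt $A_2$ weight, we may replace $|D|$ by $\partial$. Applying the estimates to two angular derivatives gives the claim.

For $m>0$, the time integral of \eqref{eq:disp} is $O(K^2\log2K)$. By $TT^*$,
\begin{equation}\label{eq:KG}
\|P_KU(t)f\|_{L^2_tL^\infty}\lesssim K(\log2K)^{1/2}\|f\|_{L^2}.
\end{equation}
Take the Whitney decomposition of $\{t'<t\}$ into squares of side $2^j$, $j\in\mathbb Z$, and let $\G=\sum_j\G_j$ be the corresponding splitting. For fixed $j$, each dyadic interval is the side of a bounded number of squares. We obtain
\[
\|P_K\G_jF\|_{L^2_tL^\infty}\lesssim
\min\{K(\log2K)^{1/2},\ 2^jK^{3/2},\ 2^{-j\nu/2}K^4\}\,\|F\|_{L^2_tL^{2,b}} .
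\]
The first bound is \eqref{eq:KG} combined, on each square, with the dual of the homogeneous estimate in \eqref{eq:smoo}. The second is Bernstein's inequality. The third follows from \eqref{eq:disp2} and Bernstein's inequality. The sum over $j$ is $O(K(\log2K)^{3/2})$. Since $s>1$, we can then sum over $K$.
\end{proof}

\section{Smoothing estimates for the perturbed Dirac system}\label{s:pert}

In this section $k\ge3$ is a fixed integer. We use the norms
\begin{gather*}
\|w\|_{\Hc^k}=\sum_{|I|\le k}\|Z^Iw\|_{L^2},\qquad
\|w\|_W=\sum_{|I|\le k}\|\bra x^{-a|I|/k}Z^Iw\|_{L^2},\\
\|G\|_M=\sum_{|I|\le k}\|Z^IG\|_{L^{2,b}\cap L^\ell},\qquad
n_j(w)=\sum_{|I|\le j}\|\bra x^{-aj/k}Z^Iw\|_{L^2}.
\end{gather*}
Note that $M\subset\Hc^k\subset W$. The fields $Z$ are skew-adjoint, and $|Z\bra x^\sigma|\lesssim\bra x^\sigma$. Hence one integration by parts gives $n_j^2\lesssim n_{j-1}n_{j+1}$ for $w\in\Hc^k$ and $0<j<k$. Therefore
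\begin{equation}\label{eq:interp}
\|w\|_W\lesssim\|w\|_{L^2}+n_k(w),\qquad
\|w\|_{\Hc^3}\lesssim\|w\|_{L^2}^{1-3/k}\|w\|_{\Hc^k}^{3/k},
\end{equation}
where the second inequality is obtained in the same way without weights.

\subsection{Regularity inside the light cone}

The next lemma is a quantitative form of the propagation of singularities. We include a proof, since we need uniformity with respect to the potential.

\begin{lemma}\label{le:cone}
Let $A(t,x)$ be a matrix function, bounded together with all its derivatives. Let $(i\partial_t+\D+A)\psi=0$, $\psi(0)=f$, where $f$ is supported in $B_R$ and $R\ge1$. Then
\[
\|\psi(t)\|_{H^k(B_R)}\le C\|f\|_{L^2}\qquad\text{for }4R\le t\le T,
\]
where $C$ depends only on $k,R,T$ and on finitely many of the bounds for $A$.
\end{lemma}

\begin{proof}
Since $\|f\|_{L^1}\lesssim_R\|f\|_{L^2}$, by superposition and translation it suffices to take for $f$ a Dirac mass at the origin. We must then bound the derivatives of $\psi$ in the region $1\le t\le T$, $|x|\le t/2$.

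The equation reads $\mathcal P\psi=iA\psi$, with $\mathcal P=\partial_t-\alpha\cdot\partial$. Define
\[
\Gamma_0=t\partial_t+x\cdot\partial,\qquad\Gamma_j=t\partial_j+x_j\partial_t+\tfrac12\alpha_j .
\]
Then $\mathcal P\Gamma_0=(\Gamma_0+1)\mathcal P$ and $\mathcal P\Gamma_j=(\Gamma_j-\alpha_j)\mathcal P$. By induction,
\[
\mathcal P\Gamma^I\psi=\sum_{|I'|\le|I|}A_{I,I'}\Gamma^{I'}\psi,
\]
where the coefficients are smooth and controlled near the support $\{|x|\le t\}$ of $\psi$.

The operator $\Gamma^I$ is a sum of constant matrices times $(t,x)^\mu\partial_{t,x}^{\mu'}$, with $|\mu|=|\mu'|$. By the equation, $\partial_{t,x}^{\mu'}\psi(0)$ is a distribution of order at most $|\mu'|$, supported at the origin. Hence $\Gamma^I\psi(0)$ is a bounded multiple of the Dirac mass. The energy estimate in $H^{-2}$ for the system above now bounds every $\Gamma^I\psi$ in $C([0,T];H^{-2})$.

In the region $|x|<t$, the principal parts of $\Gamma_0,\dots,\Gamma_3$ span all directions. Thus all derivatives of $\psi$ are locally bounded in $H^{-2}$ in this region, and the claim follows.
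\end{proof}

\subsection{Truncated flows}

Write $V=V_1+V_2$ with $V_1=\chi(x/R)V$. By Condition (H), uniformly in $R\ge1$,
\[
|Z^IV_2|\lesssim\bra x^{-2-3\nu}\one{|x|\ge R/2}.
\]
We have $2b=a+\kappa=2+2\nu$. Hence multiplication by $Z^IV_2$ has norm $O(R^{-\nu})$ from $L^{2,-b}$ to $L^{2,b}$, and also from $L^{2,-a}$ to $L^{2,b}\cap L^\ell$. In particular
\begin{equation}\label{eq:tail}
\|V_2w\|_M\lesssim R^{-\nu}n_k(w).
\end{equation}
The constants in Sections \ref{s:free} and \ref{s:str} do not depend on $R$. We fix $R$ so large that the following three properties hold.

First, by \eqref{eq:unif} and \eqref{eq:tail},
\begin{equation}\label{eq:V2a}
\sup_tn_k(\G(V_2w))\le\tfrac12\sup_tn_k(w).
\end{equation}

Second, by Proposition \ref{pr:str}, Lemma \ref{le:prod}(ii) and a Neumann series,
\begin{equation}\label{eq:V2b}
\|v\|_S\lesssim\|v(0)\|_X+\|(i\partial_t+H_0+V_2)v\|_{S^*}.
\end{equation}

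Third, the propagator $U_2(t,t')$ of $i\partial_t+H_0+V_2$ satisfies, for $t\ge t'$,
\begin{equation}\label{eq:V2c}
\begin{aligned}
\|U_2(t,t')f\|_{X(L^{2,-b})}&\lesssim\bra{t-t'}^{-1-\nu/2}\|f\|_{X(L^{2,b})},\\
\|\bra x^{-b}U_2(t,t')f\|_{H^k}&\lesssim\bra{t-t'}^{-1-\nu/2}\|\bra x^bf\|_{H^k}.
\end{aligned}
\end{equation}
This follows by summing the Dyson series. Indeed, $U(t)$ satisfies these bounds by \eqref{eq:dec}, and the convolution of $\bra t^{-1-\nu/2}$ with itself is $O(\bra t^{-1-\nu/2})$.

From now on constants may depend on $R$. Let $\theta=\chi(x/2R)$, so that $\theta=1$ on $B_R$ and $\theta V_1=V_1$. Let $T_0=8R$, and let $\zeta$ be a smooth function equal to $1$ on $(-\infty,T_0]$ and to $0$ on $[T_0+1,\infty)$. For $t\ge t'$ we denote by $U_+(t,t')$ and $U_-(t,t')$ the solution operators, from time $\tau=t'$ to time $\tau=t$, of
\[
i\partial_\tau+H_0+V_2+\zeta(\tau-t')V_1\qquad\text{and}\qquad
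i\partial_\tau+H_0+V_2+\zeta(t-\tau)V_1
\]
respectively. Thus $V_1$ acts only at the beginning of the evolution in $U_+$, and only at the end in $U_-$.

\begin{lemma}\label{le:trunc}
For all $t\ge t'$ we have
\begin{align}
\|\theta U_+(t,t')\theta f\|_X&\lesssim\bra{t-t'}^{-1-\nu/2}\|f\|_X,\label{eq:Up}\\
\|\theta U_-(t,t')f\|_{H^k}&\lesssim\bra{t-t'}^{-1-\nu/2}\|\bra x^bf\|_{H^k}.\label{eq:Um}
\end{align}
Moreover, for every $T_1>T_0$,
\begin{equation}\label{eq:Us}
\|\theta U_\pm(t,t')\theta f\|_{H^k}\le C(T_1)\|f\|_{L^2}\qquad\text{if }T_0\le t-t'\le T_1 .
\end{equation}
\end{lemma}

\begin{proof}
On time intervals of length $T_0+1$ both flows are bounded on $X$ and on $H^k$, by Gronwall's lemma, and they propagate with speed at most one. Suppose $t-t'>T_0+1$. Then $U_+$ is such a short time flow followed by $U_2$, while $U_-$ is $U_2$ followed by such a flow. In both cases we can insert a fixed cutoff between the two factors, so \eqref{eq:V2c} gives \eqref{eq:Up} and \eqref{eq:Um}. Estimate \eqref{eq:Us} is Lemma \ref{le:cone} on the ball $B_{2R}$, with the mass term included in $A$.
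\end{proof}

\subsection{Dispersion up to a smooth error}

The global Strichartz estimate fails for $i\partial_t+H$ in general. It does hold for a suitable approximate solution.

\begin{proposition}\label{pr:param}
There is a causal linear map $\mathcal R:(u_0,F)\mapsto(v,f)$ such that $f(t)$ is supported in $B_R$,
\[
(i\partial_t+H)v=F-f,\qquad v(0)=u_0,
\]
and
\[
\|v\|_S+\|f\|_{L^2_tH^k\cap L^\infty_tH^k}\lesssim\|u_0\|_X+\|F\|_{S^*}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the space of $g\in L^2_tX$ supported in $B_R$ for all times. For $g\in\mathcal L$ define
\[
\Pi g(t)=-i\int_0^tU_+(t,t')g(t')dt',\qquad
\K g(t)=-i\int_0^t(1-\zeta(t-t'))V_1(t)U_+(t,t')g(t')dt'.
\]
Differentiating we find
\[
(i\partial_t+H)\Pi g=g+\K g .
\]
By \eqref{eq:Up} and Young's inequality, $\K$ and $V_1\Pi$ are bounded on $\mathcal L$. Therefore
\[
(i\partial_t+H_0+V_2)\Pi g=g+\K g-V_1\Pi g\in\mathcal L\subset S^*,
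\]
and \eqref{eq:V2b} gives $\|\Pi g\|_S\lesssim\|g\|_{\mathcal L}$.

Split $\K=\K'+\K''$ according to whether $t-t'\le T_1$ or $t-t'>T_1$. By \eqref{eq:Up}, the norm of $\K''$ on $\mathcal L$ is $O(T_1^{-\nu/2})$, and we fix $T_1$ so that it is at most $\frac12$. The kernel of $\K'$ vanishes unless $T_0\le t-t'\le T_1$. Hence, by \eqref{eq:Us}, $\K'$ maps $\mathcal L$ into $L^2_tH^k\cap L^\infty_tH^k$.

Now let $v_0$ solve $(i\partial_t+H_0+V_2)v_0=F$, $v_0(0)=u_0$. By \eqref{eq:V2b} we have $v_0\in S$, hence $V_1v_0\in\mathcal L$. Define
\[
g=-(I+\K'')^{-1}V_1v_0,\qquad v=v_0+\Pi g,\qquad f=-\K'g .
\]
Then $(i\partial_t+H)v=F+V_1v_0+g+\K g=F-f$. The estimates and the causality follow from the construction.
\end{proof}

\subsection{Proof of Theorem \ref{th:lin}}

Since $a<1$ and $L^{2,2}\subset L^{2,b}\cap L^\ell$, the theorem is contained in the next statement.

\begin{proposition}\label{pr:apriori}
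Let $G\in L^\infty([0,T];M)$, and let $w$ solve $(i\partial_t+H)w=G$, $w(0)=0$. Then, with norms taken on $[0,T]$ and a constant independent of $T$,
\[
\|w\|_{L^\infty_tW}\lesssim\|w\|_{L^\infty_tL^2}+\|G\|_{L^\infty_tM}.
\]
\end{proposition}

\begin{proof}
By Gronwall's lemma $w\in C([0,T];\Hc^k)$, so all the norms below are finite. Fix $t$ and apply Duhamel's formula on $[0,t]$ for the operator which defines $U_-$:
\[
w(t)=-i\int_0^tU_-(t,t')\bigl[G(t')-(1-\zeta(t-t'))V_1(t')w(t')\bigr]dt'.
\]
We apply \eqref{eq:Um} to the first term. The second term vanishes for $t-t'\le T_0$. We estimate it by \eqref{eq:Us} for $t-t'\le T_1$, and by \eqref{eq:Um} for $t-t'>T_1$. This gives
\[
\|\theta w(t)\|_{H^k}\le C\|G\|_{L^\infty_tM}+C(T_1)\|w\|_{L^\infty_tL^2}+CT_1^{-\nu/2}\|\theta w\|_{L^\infty_tH^k},
\]
with $C$ independent of $T_1$. For $T_1$ large the last term can be absorbed. Since the fields $\Omega_j$ have bounded coefficients on $B_R$, we get
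\[
\|V_1w\|_{L^\infty_tM}\lesssim\|\theta w\|_{L^\infty_tH^k}\lesssim\|G\|_{L^\infty_tM}+\|w\|_{L^\infty_tL^2}.
\]
Finally, write $w=\G(G-V_1w)-\G(V_2w)$. By \eqref{eq:unif} and \eqref{eq:V2a}, $\sup_tn_k(w)$ satisfies the same bound. The claim follows from \eqref{eq:interp}.
\end{proof}

\section{Global existence for small data}\label{s:small}

In this section we prove Theorem \ref{th:small}, except for (iv). We fix
\[
k\ge\max\{24/\nu,\ (3+1/\delta)/\delta\}.
\]

\subsection{Nonlinear estimates}

For $|x|\ge1$ we apply the Sobolev embedding with one radial and two angular derivatives on the shell $|x|\le|y|\le|x|+1$. For $|x|\le1$ we use the ordinary embedding. We obtain
\begin{equation}\label{eq:point}
|Z^Iw(x)|\lesssim\bra x^{-1+a(|I|+3)/k}\|w\|_W,\qquad|I|\le k-3 .
\end{equation}
In the next lemma, a product stands for any product of components of the factors or of their conjugates.

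\begin{lemma}\label{le:non}
We have
\begin{gather}
\|w_1w_2w_3\|_M\lesssim\|w_1\|_W\|w_2\|_W\|w_3\|_W,\label{eq:www}\\
\|w_1w_2v\|_{L^2_tX(L^{2,b})}\lesssim\|w_1\|_{L^\infty_tW}\|w_2\|_{L^\infty_tW}\|v\|_S,\label{eq:wwv}\\
\|wv_1v_2\|_{L^1_tX}\lesssim\|w\|_{L^\infty_tW}\|v_1\|_S\|v_2\|_S,\qquad
\|v_1v_2v_3\|_{L^1_tX}\lesssim\|v_1\|_S\|v_2\|_S\|v_3\|_S.\label{eq:vvv}
\end{gather}
\end{lemma}

\begin{proof}
Normalize all the norms on the right to $1$. Consider $Z^{I_1}w_1\,Z^{I_2}w_2\,Z^{I_3}w_3$, with total order at most $k$ and $|I_1|,|I_2|\le k/2$. Applying \eqref{eq:point} to the first two factors, we bound the product in $L^{2,\sigma}$ for $\sigma=2-a(1+6/k)$. Since $6/k\le\nu$, we have $\sigma\ge b$. Applying \eqref{eq:point} to the first factor only, we bound the product in $L^1$, because $a(1+3/k)\le1$. As $1<\ell<2$, this proves \eqref{eq:www}.

Next let $g,g'$ be any two of the functions $Z^Iw$, $Z^Iw_j$ with $|I|\le3$. Since $6/k\le\frac1{40}$, both satisfy
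\[
|g|\lesssim\bra x^{-39/40},\qquad\|\bra x^{-1/40}g\|_{L^2}\lesssim1 .
\]
Recall that $\frac{20}7\le q<3$ and $b\le\frac{11}{10}$. We get
\[
|g|^q\lesssim\bra x^{-4/5}|g|^2,\qquad
|\bra x^bgg'|^q\lesssim\bra x^{bq-\frac{39}{40}(2q-2)}|g|^2\le\bra x^{-3/10}|g|^2 .
\]
Thus $g$ and $\bra x^bgg'$ are bounded in $L^q$. Both are also $O(\bra x^{-3/5})$. Since $\frac1p+\frac1q=\frac12$, multiplication by $g$ maps $E\to L^2$, and multiplication by $gg'$ maps $E\to L^{2,b}$.

Lemma \ref{le:prod}(ii) now gives \eqref{eq:wwv}, and also $\|wv_1v_2\|_X\lesssim\|v_1v_2\|_{X(E)}$. Both estimates in \eqref{eq:vvv} then follow from Lemma \ref{le:prod}(i) and H\"older's inequality in time.
\end{proof}

\subsection{Construction of the solution}

We solve the system
\begin{equation}\label{eq:sys}
(v,f)=\mathcal R\bigl(u_0,\,N(v+w)-N(w)\bigr),\qquad
(i\partial_t+H)w=N(w)+f,\quad w(0)=0 .
\end{equation}
Adding the equations for $v$ and $w$, we see that $u=v+w$ solves \eqref{eq:NLD}. Let
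\[
\|(v,w)\|_T=\|v\|_S+\|w\|_{L^\infty_tW},
\]
with norms taken on $[0,T]$. A solution of \eqref{eq:sys} with finite norm satisfies $v\in C([0,T];X)$ and $w\in C([0,T];\Hc^k)$, by Duhamel's formula for the free flow.

\emph{A priori bound.} We claim that there are $\eta>0$ and $C_*$, independent of $T$, such that every solution of \eqref{eq:sys} satisfies
\begin{equation}\label{eq:boot}
\|(v,w)\|_T\le\eta\quad\Longrightarrow\quad\|(v,w)\|_T\le C_*\eps .
\end{equation}
Every term of $N(v+w)-N(w)$ contains a factor $v$. Hence Proposition \ref{pr:param} and \eqref{eq:wwv}, \eqref{eq:vvv} give
\[
\|v\|_S+\|f\|_{L^\infty_tH^k}\lesssim\eps+\eta^2\|v\|_S .
\]
For $\eta$ small, the left hand side is therefore $O(\eps)$. Since $u\in C([0,T];H^1)$, assumption \eqref{eq:N} implies that $\|u(t)\|_{L^2}$ is constant. Thus
\[
\|w(t)\|_{L^2}\le\|u_0\|_{L^2}+\|v(t)\|_{L^2}\lesssim\eps .
\]
This is the only point where \eqref{eq:N} is used. As $f$ is supported in $B_R$, we also have $\|f\|_{L^\infty_tM}\lesssim\eps$. Proposition \ref{pr:apriori} and \eqref{eq:www} then give
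\[
\|w\|_{L^\infty_tW}\lesssim\eps+\eta^2\|w\|_{L^\infty_tW},
\]
and \eqref{eq:boot} follows.

\emph{Continuation.} Suppose a solution is given on $[0,T]$, $T\ge0$, with $\|(v,w)\|_T\le C_*\eps$. Let $0<\tau\le1$. Consider the complete metric space of pairs $(v,w)$ on $[0,T+\tau]$ which extend the given solution and satisfy $\|(v,w)\|_{T+\tau}\le\eta$. It contains the extension by zero if $C_*\eps\le\eta$.

To such a pair we associate $(\widetilde v,f)=\mathcal R(u_0,N(v+w)-N(w))$. We also set $\widetilde w=w$ on $[0,T]$, and
\[
\widetilde w(t)=U(t-T)w(T)-i\int_T^tU(t-t')\bigl(N(w)+f-Vw\bigr)(t')\,dt',\qquad T\le t\le T+\tau .
\]
By causality, $\widetilde v=v$ on $[0,T]$. By finite speed of propagation, $U(t)$ is uniformly bounded on $W$ for $0\le t\le1$. Moreover $\|Vw\|_M\lesssim\|w\|_W$ and $M\subset W$. Proposition \ref{pr:param} and Lemma \ref{le:non} therefore give
\[
\|(\widetilde v,\widetilde w)\|_{T+\tau}\le C(\eps+C_*\eps+\eta^3+\tau\eta).
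\]
They also show that the map $(v,w)\mapsto(\widetilde v,\widetilde w)$ has Lipschitz constant at most $C(\eta^2+\tau)$. Here $C$ does not depend on $T$.

Choose $\eta$ and $\tau$ small, and then $\eps_0$ small. The map is then a contraction, and its fixed point solves \eqref{eq:sys} on $[0,T+\tau]$. By \eqref{eq:boot}, its norm is again at most $C_*\eps$. Since $\tau$ is independent of $T$, we obtain by induction a global solution with
\begin{equation}\label{eq:global}
\|v\|_S+\|w\|_{L^\infty_tW}+\|f\|_{L^2_tH^k\cap L^\infty_tH^k}\lesssim\eps .
\end{equation}

\emph{Conclusion.} We have $u\in C([0,\infty);X)\cap L^2_{loc}Y$. Two solutions $u,u'$ in this class satisfy
\[
\tfrac d{dt}\|u-u'\|^2_{L^2}\lesssim(\|u\|_{L^\infty}^2+\|u'\|_{L^\infty}^2)\|u-u'\|^2_{L^2},
\]
which gives uniqueness.

By \eqref{eq:global} and Lemma \ref{le:non}, $(i\partial_t+H_0)v=N(v+w)-N(w)-f-Vv$ belongs to $S^*$. Hence (i) follows from Proposition \ref{pr:str}. Property (ii) follows from \eqref{eq:point} and the choice of $k$. Finally,
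\begin{equation}\label{eq:wG}
w=\G G,\qquad G:=N(w)+f-Vw,\qquad\|G\|_{L^\infty_tM}\lesssim\eps .
\end{equation}
Therefore $\|w(t)\|_{\Hc^k}\lesssim\eps t$, and \eqref{eq:interp} gives $\|w(t)\|_X\lesssim\|w(t)\|_{\Hc^3}\lesssim\eps\bra t^{3/k}$. This proves (iii).

\section{Asymptotic behaviour}\label{s:asy}

We now prove Theorem \ref{th:small}(iv). In this section $\sigma=\frac{39}{20}$. We first split a function supported far from the origin into a low frequency, an outgoing and an incoming part.

\begin{lemma}\label{le:enss}
Let $r\ge1$ and $\lambda=r^{-14/15}$. Every $g$ with $\|g\|_{L^2}=1$ which vanishes on $B_r$ can be written as $g=\chi(D/\lambda)g+g_++g_-$, where $\|g_\pm\|_{L^2}\lesssim1$ and
\[
\|U(\pm\tau)g_\pm\|_{L^{2,-\sigma}}\lesssim(r+\lambda\tau)^{-\sigma}\qquad\text{for all }\tau\ge0 .
\]
\end{lemma}

\begin{proof}
By a finite partition, we may assume that $g$ is supported in a cone $|y/|y|-e|\le\frac1{10}$, with $|e|=1$. We treat separately the two spectral subspaces of $H_0$. On each of them $U$ is a scalar multiplier, with group velocity $\mathbf v(\xi)=\xi/\bra\xi_m$ or $\mathbf v(\xi)=-\xi/\bra\xi_m$.

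Choose a smooth partition $1=h_+(\xi)+h_-(\xi)$, homogeneous of degree $0$, with $\pm\mathbf v\cdot e\ge-|\mathbf v|/4$ on the support of $h_\pm$. Define $g_\pm$ by applying to $g$ the spectral projection and the multiplier $(1-\chi(\xi/\lambda))h_\pm(\xi)$.

On the support of this multiplier we have $|\mathbf v|\gtrsim\lambda$. For $y$ in the support of $g$ we also have $|y\pm\tau\mathbf v|\gtrsim|y|+\tau|\mathbf v|$. Let $|x|\le c'(r+\lambda\tau)$, with $c'$ small. By nonstationary phase, the frequencies $|\xi|\simeq K$, with $K\gtrsim\lambda$ dyadic, contribute
\[
O\bigl(K^3(K(|y|+\lambda\tau))^{-n}\bigr)
\]
to the kernel of $g\mapsto U(\pm\tau)g_\pm$, for every $n$. Since $\lambda\ge(|y|+\lambda\tau)^{-14/15}$, the sum over $K$ decays faster than any power of $|y|+\lambda\tau$. A Hilbert--Schmidt bound gives the claim on the ball $|x|\le c'(r+\lambda\tau)$. Outside this ball the weight gives it directly.
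\end{proof}

By \eqref{eq:point} we have $|w|^2\lesssim\eps^2\bra x^{-\sigma}$. Since $\|w\|_{L^2}\lesssim\eps$ and $\rho>\sigma$, the source in \eqref{eq:wG} satisfies
\[
\|G(t)\|_{L^1}\lesssim\|G(t)\|_{L^{2,\sigma}}\lesssim\eps .
\]
By \eqref{eq:dec}, $\bra{U(-t)w(t),g}$ converges for every $g\in L^{2,b}$. As $w$ is bounded in $L^2$, the function $U(-t)w(t)$ has a weak limit $w_+\in L^2$.

Take $r=t^{3/4}$, so that $\lambda=t^{-7/10}$, and let $g$ be as in Lemma \ref{le:enss}. Integrating the equation from $t$ to $\infty$ for $g_+$, and from $0$ to $t$ for $g_-$, we obtain
\[
|\bra{w(t)-U(t)w_+,g_+}|+|\bra{w(t),g_-}|
\lesssim\int_0^\infty(r+\lambda\tau)^{-\sigma}d\tau\lesssim\lambda^{-1}r^{1-\sigma}=t^{-1/80}.
\]
The term $\bra{U(t)w_+,g_-}=\bra{w_+,U(-t)g_-}$ tends to zero uniformly in $g$. Indeed, it is $O(r^{-\sigma})$ if $w_+\in L^{2,\sigma}$, and the general case follows by density. For the low frequencies, Bernstein's inequality gives
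\[
\|\chi(D/\lambda)w(t)\|_{L^2}\lesssim t\lambda^{3/2}\|G\|_{L^\infty_tL^1}\lesssim t^{-1/20},
\]
while $\|\chi(D/\lambda)w_+\|_{L^2}\to0$. Taking the supremum over $g$, we conclude that
\[
\|w(t)-U(t)w_+\|_{L^2(|x|\ge t^{3/4})}\to0 .
\]
Thus (iv) holds with $u_+=w_++\lim_{t\to\infty}U(-t)v(t)$. The proof of Theorem \ref{th:small} is complete.

\section{Global existence for large data}\label{s:large}

We finally prove Theorem \ref{th:large}. The matrix $\gamma$ is real and symmetric, and
\[
\gamma^2=I,\qquad\gamma\overline{\alpha_j}=\alpha_j\gamma,\qquad\gamma\beta=-\beta\gamma,\qquad\gamma\overline V=-V\gamma .
\]
Hence $\mathcal C$ commutes with $i\D$, $i\beta$ and $iV$. Moreover $\bra{\beta\mathcal Cz,\mathcal Cz}=-\bra{\beta z,z}$. It follows that $\bra{\beta\mathcal C_\pm z,\mathcal C_\pm z}=0$, and therefore
\[
\bra{\beta z,z}=2\Re\bra{\beta\mathcal C_+z,\mathcal C_-z}.
\]
For $\lambda>0$ consider the real linear map
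\[
\Sigma_\lambda=\lambda\,\mathcal C_++\lambda^{-1}\mathcal C_-,\qquad\Sigma_\lambda^{-1}=\Sigma_{1/\lambda}.
\]
It preserves $\bra{\beta z,z}$ and commutes with $i\D$, $i\beta$ and $iV$. The equation can be written as
\[
\partial_tu=i\bigl(H-\bra{\beta u,u}\beta\bigr)u,
\]
so $\Sigma_\lambda$ maps solutions to solutions. This is the symmetry of \cite{Gal}.

Let $A_\pm=\|\mathcal C_\pm u_0\|_X$, so that $A_\pm\le\|u_0\|_X$. If both numbers are positive, take $\lambda=(A_-/A_+)^{1/2}$. Then \eqref{eq:prodcond} gives
\[
\|\Sigma_\lambda u_0\|_X\le2(A_+A_-)^{1/2}\le\eps_0 .
\]
If $A_-=0$ take $\lambda\le1$ small, and if $A_+=0$ take $\lambda\ge1$ large, so that again $\|\Sigma_\lambda u_0\|_X\le\eps_0$. In all cases
\begin{equation}\label{eq:back}
\max\{\lambda,\lambda^{-1}\}\,\|\Sigma_\lambda u_0\|_X\le2\|u_0\|_X .
\end{equation}

Let $\widetilde u=\widetilde v+\widetilde w$ be the solution with data $\Sigma_\lambda u_0$ given by Theorem \ref{th:small}. Then $u=\Sigma_{1/\lambda}\widetilde u$ is the unique global solution with data $u_0$. The map $\Sigma_{1/\lambda}$ acts pointwise, with norm $\max\{\lambda,\lambda^{-1}\}$, and it commutes with $U(t)$ and with the fields $Z$. By \eqref{eq:back}, properties (i)--(iv) hold for $v=\Sigma_{1/\lambda}\widetilde v$ and $w=\Sigma_{1/\lambda}\widetilde w$, with $\eps=\|u_0\|_X$. \qed

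\end{document}
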